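\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\lcm}{\mathrm{lcm}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cA}{\mathcal{A}}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{The most probable period of a random mapping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The iterates of a uniform random mapping from $[n]$ to itself are eventually periodic. We find an asymptotic formula for the largest probability with which the period takes a prescribed value, and show that this probability is $n^{-1}\exp((e^{\gamma}/2+o(1))(\log\log n)^2/\log\log\log n)$. Every most probable period is of size $\sqrt{n}\exp((e^{\gamma}/2+o(1))(\log\log n)^3/\log\log\log n)$, and its prime factors are exactly the primes up to $(1/2+o(1))\log n$. We also prove that two independent random mappings have the same period with probability asymptotic to a constant multiple of $n^{-3/2}$. These results answer, for mappings, questions that Erd\H{o}s and Tur\'an and Godin raised for permutations.
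\end{abstract}

\section{Introduction}\label{sec:intro}

Let $f_n$ be drawn uniformly from the $n^n$ mappings of $[n]=\{1,\ldots,n\}$ to itself. The sequence of iterates $f_n, f_n^2, f_n^3,\ldots$ is eventually periodic, and its period $T_n$ is the least common multiple of the lengths of the cycles of $f_n$. Random mappings are the standard model for iteration on a finite set (see \cite{flajolet-odlyzko}), and the period plays the same role for them as the order does for permutations. Building on the central limit theorem of Erd\H{o}s and Tur\'an \cite{et3}, Harris \cite{harris73} proved that $\log T_n$ is asymptotically normal, with mean $\frac18\log^2n$ and variance $\frac1{24}\log^3n$. Schmutz \cite{schmutz} found the asymptotic behaviour of $\log\E T_n$, and both results were carried over to mappings with restricted preimage sizes by Martins, Panario, Qureshi and Schmutz \cite{mpqs}.

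Such theorems say little about the probability of an individual value. For permutations, two questions of this local kind have recently been resolved. Erd\H{o}s and Tur\'an \cite[p.\ 414]{et4} asked which order is the most frequent in $S_n$. Beker \cite{beker} showed that the largest point probability is asymptotic to $1/n$, and that for large $n$ it is attained only at $n-k$, where $k<n$ is the largest integer with $\lcm(1,\ldots,k)\mid n-k$. Godin \cite{godin} conjectured that two independent random permutations have the same order with probability asymptotic to a constant multiple of $n^{-2}$. This was disproved by Acan, Burnette, Eberhard, Schmutz and Thomas \cite{abest}, and Beker \cite{beker-renyi} went on to show that the probability has minimal order $n^{-2}$ and maximal order $n^{-2}\log^*n$.

We take up both questions for mappings, where to our knowledge neither has been answered. Put
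\[p_n(m)\coloneqq\P(T_n=m),\qquad M(n)\coloneqq\max_{m\in\N}p_n(m).\]
Mappings of period $1$ correspond to rooted forests on $[n]$, so Cayley's formula gives
\begin{equation}\label{eq:old_lower}
M(n)\geq p_n(1)=\frac{(n+1)^{n-1}}{n^n}\sim\frac en.
\end{equation}
On the other hand, $f_n$ induces a uniform permutation of its cyclic points, of which there are about $\sqrt n$. Applying the result of \cite{beker} to this permutation yields
\begin{equation}\label{eq:old_upper}
M(n)\ll n^{-1/2}.
\end{equation}
It turns out that neither bound is sharp. To state the correct asymptotic, let $h(m)\coloneqq\sum_{d\mid m}1/d$, and for an integer $\ell\geq0$ define
\[w_\ell(m)\coloneqq\sum_{\substack{a_0,a_1,\ldots,a_\ell\in\N\\ \lcm(a_0,a_1,\ldots,a_\ell)=m}}\frac1{a_1\cdots a_\ell}.\]
Note that $a_0$ does not appear in the denominator. The function $w_\ell$ is multiplicative, with
\begin{equation}\label{eq:w_local}
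w_\ell(p^\alpha)=(\alpha+1)h(p^\alpha)^\ell-\alpha h(p^{\alpha-1})^\ell
\end{equation}
for $p$ prime and $\alpha\geq1$. We write $w_\ell^*(p)\coloneqq\max_{\alpha\geq0}w_\ell(p^\alpha)$, and $\gamma$ for Euler's constant.

\begin{theorem}\label{thm:max}
As $n\to\infty$,
\[M(n)\sim\frac1n\sum_{\ell=0}^{\infty}\frac1{\ell!}\prod_{p\leq\frac12\log n}w_\ell^*(p).\]
Moreover,
\[M(n)=\frac1n\exp\Bigl(\Bigl(\frac{e^\gamma}2+o(1)\Bigr)\frac{(\log\log n)^2}{\log\log\log n}\Bigr).\]
\end{theorem}

Thus $nM(n)$ grows faster than every power of $\log n$. Our second theorem describes the periods at which the maximum occurs. They are primorials up to a factor $n^{o(1)}$, and they are noticeably larger than $\sqrt n$, the typical number of cyclic points.

\begin{theorem}\label{thm:mode}
For each $n$, let $m_n$ be any positive integer with $p_n(m_n)=M(n)$. Then
\[m_n=\sqrt n\exp\Bigl(\Bigl(\frac{e^\gamma}2+o(1)\Bigr)\frac{(\log\log n)^3}{\log\log\log n}\Bigr).\]
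Moreover, the prime factors of $m_n$ are precisely the primes up to some $P_n\sim\frac12\log n$.
\end{theorem}

The third theorem shows that the analogue of Godin's conjecture is true for mappings.

\begin{theorem}\label{thm:collision}
Let $T_n'$ be an independent copy of $T_n$. There is a constant $K\in(0,\infty)$ such that $\P(T_n=T_n')\sim Kn^{-3/2}$.
\end{theorem}

\begin{remark}\label{rem:scope}
For permutations, the $\ell^2$-norm and the $\ell^\infty$-norm of the distribution of the order are both $n^{-1+o(1)}$. For mappings they are polynomially far apart, so Theorem \ref{thm:collision} gives only $M(n)\ll n^{-3/4}$. We also point out that Theorem \ref{thm:mode} is an asymptotic description: in contrast to \cite{beker}, we do not obtain a closed formula for the mode.
\end{remark}

The strategy comes from \cite{beker}. One fixes the number of cycles along with the period and treats different ranges of this number separately. Many cycles are unlikely because the harmonic weight $h(m)$ of the permitted lengths is small, while few cycles are unlikely to supply all the prime factors of a large $m$. The estimates of \cite{beker} cannot be used as they stand, since averaging them over the number of cyclic points gives bounds on the scale of \eqref{eq:old_upper}. We replace them by estimates for $w_\ell(m)$, which take both effects into account at once. The intermediate range, negligible for permutations, now provides the main term. The reason is that the number of cyclic points is not fixed, so many divisors of $m$ can serve as the length of the longest cycle. Whenever a short cycle supplies a prime factor of $m$, the longest cycle is free to include or to omit it. To locate the maximiser we use Rankin's trick, together with arguments modelled on the theory of highly composite numbers \cite{ramanujan,alaoglu-erdos}.

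Section \ref{sec:prelim} expresses $p_n(m)$ as a sum over tuples of divisors and records the basic properties of $w_\ell$. Theorems \ref{thm:max}, \ref{thm:mode} and \ref{thm:collision} are then proved in Sections \ref{sec:max}, \ref{sec:mode} and \ref{sec:collision} respectively.

\bigskip

\noindent\textbf{Notation.} Both $A\ll B$ and $A=O(B)$ mean that $|A|\leq CB$ for an absolute constant $C$, whose value may change between occurrences. The symbols $o(\cdot)$ and $\sim$ refer to $n\to\infty$ unless stated otherwise, and $n$ is assumed to be large. The letter $p$ denotes a prime and $q=p^\alpha$ a prime power with $\alpha\geq1$. We write $q\,\|\,m$ if $q\mid m$ and $pq\nmid m$. The numbers of divisors and of distinct prime factors of $m$ are $\tau(m)$ and $\omega(m)$, and $m$ is \emph{$y$-smooth} if it has no prime factor exceeding $y$. Throughout,
\[N\coloneqq\sqrt n,\qquad y\coloneqq\log N,\qquad L\coloneqq\log y,\qquad\lambda\coloneqq\frac{e^\gamma L^2}{2\log L}.\]
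The exponents in Theorems \ref{thm:max} and \ref{thm:mode} are thus $(1+o(1))\lambda$ and $(1+o(1))\lambda L$.

\section{Preliminaries}\label{sec:prelim}

We need only classical facts from number theory, all of which can be found in \cite{tenenbaum}. These are the bounds $\tau(m)\leq m^{o(1)}$ (as $m\to\infty$) and $h(m)\ll\log\log(3m)$, Mertens' estimates
\[\sum_{p\leq x}\frac{\log p}p=\log x+O(1),\qquad\sum_{p\leq x}\frac1p=\log\log x+b+o(1),\qquad\prod_{p\leq x}\Bigl(1-\frac1p\Bigr)^{-1}\sim e^\gamma\log x\]
as $x\to\infty$, where $b$ is a constant, and the prime number theorem in the form
\begin{equation}\label{eq:pnt}
\vartheta(x)\coloneqq\sum_{p\leq x}\log p=x+O\Bigl(\frac x{\log^6x}\Bigr).
\end{equation}

The passage from mappings to permutations rests on the following standard fact (see \cite{harris60,schmutz}). For $z\in\N$, let
\[g(z)\coloneqq\prod_{j=0}^{z-1}\Bigl(1-\frac jn\Bigr).\]

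\begin{fact}\label{fact:cyclic}
The probability that $f_n$ has exactly $z$ cyclic points is $zg(z)/n$. Given the set of cyclic points, the restriction of $f_n$ to this set is a uniform random permutation.
\end{fact}

The function $g$ is positive and strictly decreasing on $[n]$ and vanishes for $z>n$. It satisfies
\begin{equation}\label{eq:g}
1-\min(1,z/N)\leq g(z)\leq\min(1,N/z).
\end{equation}
The lower bound holds because $g(z)\geq1-z^2/n$. For the upper bound, if $N<z\leq n$ and $u=z/N$, then $g(z)\leq e^{-z(z-1)/(2n)}\leq e^{(1-u^2)/2}\leq1/u$.

Let $c(f_n)$ be the number of cycles of $f_n$. Write $\cA_\ell(m)$ for the set of tuples $\ba=(a_0,\ldots,a_\ell)$ of positive integers with least common multiple $m$, and put
\[|\ba|\coloneqq a_0+a_1+\cdots+a_\ell,\qquad\Pi(\ba)\coloneqq a_1\cdots a_\ell.\]

\begin{corollary}\label{cor:formula}
For all $\ell\geq0$ and $m\in\N$,
\[\P(c(f_n)=\ell+1,\ T_n=m)=\frac1{n\,\ell!}\sum_{\ba\in\cA_\ell(m)}\frac{g(|\ba|)}{\Pi(\ba)}.\]
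\end{corollary}
\begin{proof}
List the cycle lengths in a uniformly random order. By Fact \ref{fact:cyclic} and Cauchy's formula for the size of a conjugacy class, the list equals $\ba$ with probability
\[\frac{|\ba|g(|\ba|)}n\cdot\frac1{(\ell+1)!\,a_0a_1\cdots a_\ell}.\]
On summing over the symmetric set $\cA_\ell(m)$, we may replace the first factor $|\ba|$ by $(\ell+1)a_0$.
\end{proof}

To control the cutoff $g$, we need to compare $a_0$ with $m$. For real $t$ we therefore set
\[w_\ell(m;t)\coloneqq\sum_{\ba\in\cA_\ell(m)}\frac{(m/a_0)^t}{\Pi(\ba)},\]
so that $w_\ell(m;0)=w_\ell(m)$.

\begin{lemma}\label{lm:local}
The function $m\mapsto w_\ell(m;t)$ is multiplicative, and for $q=p^\alpha$ we have
\begin{equation}\label{eq:local}
w_\ell(q;t)=h(q)^\ell\Bigl(1+\kappa_\ell(q)\sum_{j=1}^\alpha p^{jt}\Bigr),\qquad\kappa_\ell(q)\coloneqq1-\Bigl(\frac{h(q/p)}{h(q)}\Bigr)^\ell\leq\min\Bigl(1,\frac\ell q\Bigr).
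\end{equation}
Furthermore:
\begin{enumerate}
\item[(a)] $w_\ell(m)\leq h(m)^{2\ell}$ for all $m\in\N$;
\item[(b)] $w_\ell(q)\leq e^{2\alpha\ell/q}w_\ell(q/p)$;
\item[(c)] $w_\ell(p)\geq1+2\ell/p$ and $w_\ell(p)\geq h(p)^\ell(1+\ell/(\ell+p))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Multiplicativity follows by factoring each $a_i$ into prime powers. Let $m=q$. If $a_0=q$, the other entries are arbitrary divisors of $q$, and their total weight is $h(q)^\ell$. If $a_0=q/p^j$ with $j\geq1$, one of the other entries must equal $q$, and their total weight is $h(q)^\ell-h(q/p)^\ell$. This proves the identity in \eqref{eq:local}, of which \eqref{eq:w_local} is the case $t=0$. The bound on $\kappa_\ell(q)$ follows from Bernoulli's inequality, as $h(q)-h(q/p)=1/q$.

In particular,
\begin{equation}\label{eq:sandwich}
h(q)^\ell\leq w_\ell(q)\leq h(q)^\ell(1+\alpha\ell/q).
\end{equation}
Since $1+\alpha\ell/q\leq(1+\alpha/q)^\ell\leq h(q)^\ell$, we get (a). Since $h(q)\leq e^{1/q}h(q/p)$ and $h(q/p)^\ell\leq w_\ell(q/p)$, we get (b). Finally, (c) follows from $w_\ell(p)=2h(p)^\ell-1$ and $h(p)^\ell\geq1+\ell/p$.
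\end{proof}

For fixed $p$ and $\ell\geq1$, formula \eqref{eq:w_local} gives
\[w_\ell(p^\alpha)=(1-1/p)^{-\ell}\bigl(1+\ell p^{-\alpha}(\alpha-(\alpha+1)/p)+O_\ell(\alpha p^{-2\alpha})\bigr),\]
which approaches its limit from above as $\alpha\to\infty$. Hence the maximum defining $w_\ell^*(p)$ exists; for $\ell=0$ this is trivial. We call an exponent attaining it \emph{optimal for $(\ell,p)$}. Each $w_\ell(p^\alpha)$ is a polynomial in $1/p$ whose coefficients are nonnegative and independent of $p$, so $w_\ell^*(p)$ is nonincreasing in $p$. By Lemma \ref{lm:local}(a),
\begin{equation}\label{eq:wstar}
1\leq w_\ell^*(p)\leq(1-1/p)^{-2\ell}.
\end{equation}

We end the section with our substitute for \cite[Corollary 2.4]{beker}, which is itself a case of \cite[Theorem 1.5]{ford}. It disposes of mappings with many cycles.

\begin{corollary}\label{cor:many}
For all $\ell\geq0$ and $m\in\N$,
\[\P(c(f_n)=\ell+1,\ T_n=m)\leq\frac{w_\ell(m)}{n\,\ell!}\leq\frac{h(m)^{2\ell}}{n\,\ell!}.\]
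Consequently, $\P(c(f_n)>L^3+1,\ T_n=m)\leq1/n$ for all $m$ once $n$ is large.
\end{corollary}
\begin{proof}
The first assertion follows from Corollary \ref{cor:formula} and Lemma \ref{lm:local}(a). If $\ell>L^3$ and the probability is nonzero, then $m\leq n^{\ell+1}$, so $h(m)\ll L+\log\ell\ll\ell^{1/3}$. Hence $h(m)^{2\ell}/\ell!\leq(C\ell^{-1/3})^\ell\leq2^{-\ell}$, and we sum over $\ell$.
\end{proof}

\section{Proof of Theorem \ref{thm:max}}\label{sec:max}

In view of Corollary \ref{cor:many}, we define
\[W(m;t)\coloneqq\sum_{0\leq\ell\leq L^3}\frac{w_\ell(m;t)}{\ell!},\qquad W(m)\coloneqq W(m;0),\]
and note that for every $m$,
\begin{equation}\label{eq:upper_W}
np_n(m)\leq W(m)+1.
\end{equation}
Call $m$ \emph{admissible} if $\omega(m)\leq yL^4$. Every $y$-smooth number is admissible, and so is every $m\leq n^{L^3+1}$. In particular, an inadmissible period requires more than $L^3+1$ cycles and has probability at most $1/n$. There are more than $yL^4$ primes up to $yL^6$, so for admissible $m$ we have
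\begin{equation}\label{eq:h_bound}
h(m)\leq\prod_{p\leq yL^6}\Bigl(1-\frac1p\Bigr)^{-1}=(e^\gamma+o(1))L.
\end{equation}

The central estimate of the paper covers the small and intermediate ranges of $\ell$, which we separate at $\ell_1\coloneqq L^2/(\log L)^2$.

\begin{proposition}\label{prop:tilt}
Fix $\theta\in[-1,1]$. Uniformly over admissible $m$ and over $\ell$, we have
\begin{equation}\label{eq:tilt}
w_\ell(m;\theta/L)\leq\begin{cases}(CL^2)^\ell&\text{if }0\leq\ell\leq L^3,\\ \bigl((e^{\theta+\theta^2}+o(1))\lambda\bigr)^\ell&\text{if }\ell_1\leq\ell\leq L^3.\end{cases}
\end{equation}
Consequently, $W(m;\theta/L)\leq\exp\bigl((e^{\theta+\theta^2}+o(1))\lambda\bigr)$.
\end{proposition}
\begin{proof}
Put $t\coloneqq\theta/L$. As $w_0(m;t)=1$, we may assume that $1\leq\ell\leq L^3$. By \eqref{eq:local},
\[w_\ell(m;t)=h(m)^\ell\prod_{q\|m}\beta_q,\qquad\beta_q\coloneqq1+\kappa_\ell(q)\sum_{j=1}^\alpha p^{jt}\leq1+\alpha q^{|t|}\min\Bigl(1,\frac\ell q\Bigr).\]
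We divide the prime powers $q\,\|\,m$ into four classes and bound the sum of $\log\beta_q$ over each.

If $q\leq\ell$, then $q^{|t|}\leq2$, so $\beta_q\leq3^\alpha$. The sum of the exponents $\alpha$ in this class is at most the number of prime powers up to $\ell$. Hence the class contributes $O(\ell/\log(2\ell))$.

The $q>\ell$ with $\alpha\geq2$ contribute at most
\[\ell\sum_{q>\ell,\ \alpha\geq2}\alpha q^{-3/4}.\]
Here the sum is a tail of a convergent series. Thus the first two classes contribute $O(\ell)$ in all cases, and $o(\ell)$ if $\ell\geq\ell_1$.

Since $m$ is admissible and $(yL^6)^{|t|}\ll1$, the primes $q=p>y$ contribute at most
\[\ell\sum_{y<p\leq yL^6}p^{|t|-1}+\ell\cdot yL^4\cdot(yL^6)^{|t|-1}\ll\ell\sum_{y<p\leq yL^6}\frac1p+\frac\ell{L^2}=o(\ell).\]

It remains to consider the primes $q=p\in(\ell,y]$, for which $\log\beta_p\leq\ell p^{t-1}$. For $0\leq x\leq1$ we have $e^{\theta x}\leq1+\theta x+\theta^2x^2\leq1+(\theta+\theta^2)x$. Taking $x=(\log p)/L$ gives
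\[\sum_{\ell<p\leq y}p^{t-1}\leq\sum_{\ell<p\leq y}\frac1p+\frac{\theta+\theta^2}L\sum_{\ell<p\leq y}\frac{\log p}p=\sum_{\ell<p\leq y}\frac1p+\theta+\theta^2+o(1).\]
The last sum is always at most $\log L+O(1)$. If $\ell\geq\ell_1$, it is at most $\log(L/(2\log L))+o(1)$, because $\log\ell_1\sim2\log L$. Combining the four classes with \eqref{eq:h_bound}, we obtain \eqref{eq:tilt}.

Finally, taking $C\geq1$, we have
\begin{equation}\label{eq:small}
\sum_{\ell\leq\ell_1}\frac{(CL^2)^\ell}{\ell!}\leq\Bigl(\frac{CL^2}{\ell_1}\Bigr)^{\ell_1}e^{\ell_1}=\exp(O(\ell_1\log\log L))=e^{o(\lambda)}.
\end{equation}
The other terms of $W(m;t)$ are dominated by those of an exponential series, and the last assertion follows.
\end{proof}

We next show that the cutoff $g$ takes effect when $\log(m/N)$ is close to $\lambda L$.

\begin{proposition}\label{prop:cutoff}
Fix $\varepsilon\in(0,1)$ and let $\delta\coloneqq\varepsilon^2/10$. The following hold for large $n$.
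\begin{enumerate}
\item[(a)] If $m\geq Ne^{(1+\varepsilon)\lambda L}$, then $np_n(m)\leq e^{(1-\delta)\lambda}$.
\item[(b)] If $m\leq Ne^{(1-\varepsilon)\lambda L}$, then $np_n(m)\geq W(m)-e^{(1-\delta)\lambda}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\theta\coloneqq\varepsilon/4$ and $t\coloneqq\theta/L$. We use the inequality $e^{x+x^2}\leq1+x+2x^2$, valid for $|x|\leq1/4$.

In (a) we may assume that $m$ is admissible. By \eqref{eq:g} we have $g(|\ba|)\leq(N/a_0)^t=(N/m)^t(m/a_0)^t$. Corollaries \ref{cor:formula} and \ref{cor:many} and Proposition \ref{prop:tilt} now give
\[np_n(m)\leq1+(N/m)^tW(m;t)\leq1+\exp\bigl((-\theta(1+\varepsilon)+1+\theta+2\theta^2+o(1))\lambda\bigr).\]
The exponent is $(1-\varepsilon^2/8+o(1))\lambda$, as required.

In (b) we have $m\leq n$, so $m$ is admissible. By \eqref{eq:g},
\[1-g(|\ba|)\leq\Bigl(\frac{a_0}N\Bigr)^t+\frac{a_1+\cdots+a_\ell}N.\]
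For $1\leq i\leq\ell$, the sum of $a_i/\Pi(\ba)$ over $\cA_\ell(m)$ is at most $\tau(m)^2h(m)^{\ell-1}$. Hence Corollary \ref{cor:formula} yields
\[W(m)-np_n(m)\leq(m/N)^tW(m;-t)+\frac{\tau(m)^2e^{h(m)}}N.\]
The second term is $n^{-1/2+o(1)}$. By Proposition \ref{prop:tilt}, the first is at most
\[\exp\bigl((\theta(1-\varepsilon)+1-\theta+2\theta^2+o(1))\lambda\bigr)=\exp\bigl((1-\varepsilon^2/8+o(1))\lambda\bigr).\qedhere\]
\end{proof}

We turn to the series in Theorem \ref{thm:max}. Write
\[\Phi_\ell\coloneqq\frac1{\ell!}\prod_{p\leq y}w_\ell^*(p),\qquad\Phi\coloneqq\sum_{\ell\geq0}\Phi_\ell,\]
so that $\Phi_\ell$ is the maximum of $w_\ell(m)/\ell!$ over $y$-smooth $m$. Let $I$ be the set of integers in $[\lambda/2,2\lambda]$.

\begin{lemma}\label{lm:phi}
We have $\Phi_{\lfloor\lambda\rfloor}\geq e^{(1-o(1))\lambda}$, $\Phi=e^{(1+o(1))\lambda}$ and $\sum_{\ell\notin I}\Phi_\ell\leq e^{0.9\lambda}$.
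\end{lemma}
\begin{proof}
The terms with $\ell<\ell_1$ sum to at most $e^{o(\lambda)}$ by \eqref{eq:tilt} and \eqref{eq:small}. For $\ell>L^3$, \eqref{eq:wstar} gives $\Phi_\ell\leq(CL^2)^\ell/\ell!\leq2^{-\ell}$. In the remaining range, \eqref{eq:tilt} with $\theta=0$ gives $\Phi_\ell\leq((1+o(1))\lambda)^\ell/\ell!$. It follows that $\Phi\leq e^{(1+o(1))\lambda}$. Using $\ell!\geq(\ell/e)^\ell$, we also see that the sum over $\ell\notin I$ is at most $e^{o(\lambda)}((2e)^{\lambda/2}+(e/2)^{2\lambda})\leq e^{0.9\lambda}$.

For the lower bound, take $\ell\coloneqq\lfloor\lambda\rfloor$ and $m\coloneqq\lfloor L\rfloor!\prod_{p\leq y}p$. The exponent of each fixed prime in $m$ tends to infinity, so $h(m)\sim\prod_{p\leq y}(1-1/p)^{-1}\sim e^\gamma L$. Every prime $p\in(\ell,y]$ satisfies $p\,\|\,m$. By \eqref{eq:sandwich} and Lemma \ref{lm:local}(c),
\[\log\frac{w_\ell(m)}{h(m)^\ell}\geq\sum_{\ell<p\leq y}\log\Bigl(1+\frac\ell{\ell+p}\Bigr)=\sum_{\ell<p\leq y}\Bigl(\frac\ell p+O\Bigl(\frac{\ell^2}{p^2}\Bigr)\Bigr)=\ell\Bigl(\log\frac L{2\log L}+o(1)\Bigr).\]
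Thus $w_\ell(m)\geq((1-o(1))\lambda)^\ell$, and Stirling's formula completes the proof.
\end{proof}

The integer attaining $\Phi_\ell$ depends on $\ell$. However, a single integer does almost as well for all the values of $\ell$ that matter.

\begin{lemma}\label{lm:single}
There is a $y$-smooth $m$ with $W(m)\geq(1-o(1))\Phi$.
\end{lemma}
\begin{proof}
Choose $k$ to maximise $\Phi_k$; then $k\in I$ by Lemma \ref{lm:phi}. Let $m$ be a $y$-smooth number in which each $p\leq y$ has an exponent optimal for $(k,p)$, and put $u_\ell\coloneqq w_\ell(m)/\ell!$. We have $u_\ell\leq\Phi_\ell\leq\Phi_k=u_k$ for all $\ell$.

We begin with two observations on optimal exponents for $\ell\in I$. First, if $p\geq5\sqrt\lambda$, the only optimal exponent is $1$. Indeed, $w_\ell(p)>1$, and for $\alpha\geq2$ the bounds \eqref{eq:sandwich} and Lemma \ref{lm:local}(c) give
\[w_\ell(p^\alpha)\leq h(p)^\ell e^{4\ell/p^2}\leq h(p)^\ell\Bigl(1+\frac{8\ell}{p^2}\Bigr)<h(p)^\ell\Bigl(1+\frac\ell{\ell+p}\Bigr)\leq w_\ell(p).\]
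Second, if $p$ is any prime and $\alpha\geq0$ is optimal for $(\ell,p)$, then
\[(\alpha+2)h(p^{\alpha+1})^\ell-(\alpha+1)h(p^\alpha)^\ell=w_\ell(p^{\alpha+1})\leq w_\ell(p^\alpha)\leq(\alpha+1)h(p^\alpha)^\ell.\]
Hence $(h(p^{\alpha+1})/h(p^\alpha))^\ell\leq2$, which forces $p^{-\alpha-1}\ll1/\lambda$.

Now use \eqref{eq:w_local} to define $w_x(p^\alpha)$ for real $x\geq0$, with $w_x(1)=1$. Then
\begin{equation}\label{eq:concave}
w_x(p^\alpha)=h(p^\alpha)^x\psi(x),\qquad\psi(x)=\alpha+1-\alpha\rho^x,
\end{equation}
for some $\rho=\rho(p,\alpha)\in(0,1)$. The function $\psi$ is positive, nondecreasing and concave, so $0\leq\psi'(x)/\psi(x)\leq1/x$. Suppose that $\ell\in I$, that $\alpha$ is optimal for $(\ell,p)$, and that $\beta$ is optimal for $(k,p)$. By the second observation, $|\log h(p^\alpha)-\log h(p^\beta)|\ll1/\lambda$. Therefore $x\mapsto\log(w_x(p^\alpha)/w_x(p^\beta))$ has derivative $O(1/\lambda)$ on $[\lambda/2,2\lambda]$. It is nonpositive at $k$, so it is at most $O(|\ell-k|/\lambda)$ at $\ell$. By the first observation, only $O(\sqrt\lambda/\log\lambda)$ primes can have $\alpha\neq\beta$. We conclude that
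\begin{equation}\label{eq:ratio}
\Phi_\ell\leq u_\ell\exp\Bigl(\frac{C|\ell-k|}{\sqrt\lambda\log\lambda}\Bigr)\qquad(\ell\in I).
\end{equation}

It remains to see that $(u_\ell)$ is concentrated within $O(\sqrt\lambda)$ of $k$. By \eqref{eq:concave}, the sequence $w_\ell(m)$ is log-concave in $\ell$, so $(\ell+1)u_{\ell+1}/u_\ell$ is nonincreasing. As $u_k$ is the largest term, this ratio is at most $k+1$ for $\ell\geq k$ and at least $k$ for $\ell<k$. Hence
\[\frac{u_{\ell+j}}{u_\ell}\leq\prod_{i=1}^j\frac{k+1}{k+i}\quad(\ell\geq k),\qquad\frac{u_{\ell-j}}{u_\ell}\leq\prod_{i=0}^{j-1}\frac{k-i}k\quad(j\leq\ell\leq k).\]
For $j\leq2\lambda$, both products are at most $e^{-j(j-1)/(8\lambda)}$. Let $X$ be a random element of $I$ with $\P(X=\ell)$ proportional to $u_\ell$. Summing the last inequalities over $\ell$ shows that $\P(|X-k|\geq j)\leq2e^{-j(j-1)/(8\lambda)}$ for all integers $j\geq0$. By \eqref{eq:ratio},
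\[\frac{\sum_{\ell\in I}\Phi_\ell}{\sum_{\ell\in I}u_\ell}\leq\E\exp\Bigl(\frac{C|X-k|}{\sqrt\lambda\log\lambda}\Bigr)=1+o(1).\]
The numerator is $(1-o(1))\Phi$ by Lemma \ref{lm:phi}, and the denominator is at most $W(m)$.
\end{proof}

We can now finish the proof of Theorem \ref{thm:max}. By Lemma \ref{lm:phi}, it is enough to show that $nM(n)\sim\Phi$. Set $y_\pm\coloneqq y(1\pm L^{-5})$. By \eqref{eq:pnt},
\begin{equation}\label{eq:theta}
\vartheta(y_-)\leq y-\frac y{2L^5},\qquad\vartheta(y_+)\geq y+\frac y{2L^5},
\end{equation}
and by \eqref{eq:wstar}, uniformly for $\ell\leq L^3$,
\begin{equation}\label{eq:window}
\prod_{y_-<p\leq y_+}w_\ell^*(p)\leq\exp(O(\ell L^{-5}))=1+o(1).
\end{equation}

Consider the upper bound first. If $\log m>y+2\lambda L$, then $np_n(m)=o(\Phi)$ by Proposition \ref{prop:cutoff}(a). Otherwise $\log m<\vartheta(y_+)$, so $\omega(m)$ is at most the number of primes up to $y_+$. As $w_\ell^*(p)$ is at least $1$ and nonincreasing in $p$, \eqref{eq:window} gives
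\[w_\ell(m)\leq\prod_{p\leq y_+}w_\ell^*(p)\leq(1+o(1))\,\ell!\,\Phi_\ell\qquad(\ell\leq L^3).\]
By \eqref{eq:upper_W}, $np_n(m)\leq(1+o(1))\Phi$, uniformly in $m$.

For the lower bound, take $m$ from Lemma \ref{lm:single} and delete all its prime factors exceeding $y_-$. Then lower the exponents, one step at a time, until every $q\,\|\,m$ with $\alpha\geq2$ satisfies $q\leq y$. Call the result $m'$. For $\ell\leq L^3$, the first operation divides $w_\ell$ by at most $1+o(1)$, by \eqref{eq:window}. By Lemma \ref{lm:local}(b), the second divides it by at most
\[\exp\Bigl(2\ell\sum_{q>y,\ \alpha\geq2}\frac\alpha q\Bigr)\leq\exp(O(L^3y^{-1/4}))=1+o(1).\]
Thus $W(m')\geq(1-o(1))\Phi$. Moreover, $\log m'\leq\vartheta(y_-)+\sqrt y\log y\leq y$ by \eqref{eq:theta}, that is, $m'\leq N$. Proposition \ref{prop:cutoff}(b) and Lemma \ref{lm:phi} now give $np_n(m')\geq(1-o(1))\Phi$, and Theorem \ref{thm:max} is proved.

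\section{Proof of Theorem \ref{thm:mode}}\label{sec:mode}

The qualitative part of the theorem holds for every $n$. It follows from an exchange of primes of the kind used by Ramanujan \cite{ramanujan}.

\begin{lemma}\label{lm:exchange}
If $p_n(m)=M(n)$, then the prime factors of $m$ form an initial segment of the primes.
\end{lemma}
\begin{proof}
Suppose that $p<p'$ are primes with $p\nmid m$ and $p'\mid m$. For $d\mid m$, let $\tilde d$ be obtained from $d$ by replacing each factor $p'$ by $p$. Applied to each entry, this gives a bijection $\ba\mapsto\tilde\ba$ from $\cA_\ell(m)$ to $\cA_\ell(\tilde m)$. We have $\Pi(\tilde\ba)\leq\Pi(\ba)$, and $|\tilde\ba|<|\ba|$ because some entry of $\ba$ is divisible by $p'$. Hence every nonzero term in Corollary \ref{cor:formula} strictly increases. It follows that $p_n(\tilde m)>p_n(m)$, a contradiction.
\end{proof}

Write $m=m_n$ and fix $\varepsilon\in(0,1/2)$. By Theorem \ref{thm:max} and \eqref{eq:upper_W},
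\begin{equation}\label{eq:mode_large}
W(m)+1\geq np_n(m)=(1+o(1))\Phi=e^{(1+o(1))\lambda}.
\end{equation}
Proposition \ref{prop:cutoff}(a) therefore shows that $m<Ne^{(1+\varepsilon)\lambda L}$ for large $n$.

Suppose next that $m\leq Ne^{(1-2\varepsilon)\lambda L}$, and let $p$ be the least prime not dividing $m$. Since $\vartheta(p-1)\leq\log m\leq2y$, we have $p\leq3y=e^{o(\lambda)}$. In particular, $mp\leq Ne^{(1-\varepsilon)\lambda L}$. By Lemma \ref{lm:local}(c), $w_\ell(mp)\geq(1+2/p)w_\ell(m)$ for every $\ell\geq1$, while $w_0$ is identically $1$. Hence \eqref{eq:mode_large} gives
\[W(mp)-W(m)\geq\frac2p(W(m)-1)\geq e^{(1-o(1))\lambda}.\]
For large $n$, this gain exceeds the error term in Proposition \ref{prop:cutoff}(b) by more than $1$, so
\[np_n(mp)\geq W(mp)-e^{(1-\delta)\lambda}>W(m)+1\geq np_n(m).\]
This contradicts the choice of $m$. As $\varepsilon$ was arbitrary, $\log(m/N)\sim\lambda L$, which is the first assertion of the theorem.

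By Lemma \ref{lm:exchange}, the prime factors of $m$ are the primes up to its largest prime factor $P_n$. From $\vartheta(P_n)\leq\log m\sim y$ we get $P_n\leq(1+o(1))y$. Suppose that $P_n\leq(1-\varepsilon)y$. For $\ell\in I$ and $p\leq y$, Lemma \ref{lm:local}(c) gives $w_\ell^*(p)\geq1+\lambda/y$. There are $(\varepsilon+o(1))y/L$ primes in $((1-\varepsilon)y,y]$, none of which divides $m$. Thus
\[\frac{w_\ell(m)}{\ell!}\leq\Phi_\ell\exp\Bigl(-(\varepsilon+o(1))\frac\lambda L\Bigr)\qquad(\ell\in I).\]
For the other values of $\ell$ we use $w_\ell(m)/\ell!\leq\Phi_\ell$. Since $\lambda/L\to\infty$, Lemma \ref{lm:phi} shows that $W(m)=o(\Phi)$, contrary to \eqref{eq:mode_large}. Therefore $P_n\sim y=\frac12\log n$, and the proof is complete.

\section{Proof of Theorem \ref{thm:collision}}\label{sec:collision}

We have $\P(T_n=T_n')=\lVert p_n\rVert_2^2$, where $\lVert\cdot\rVert_2$ is the norm of $\ell^2(\N)$. We shall show that this norm is governed by mappings having one long cycle and boundedly many cycles of bounded length. The remaining mappings are controlled by the following mean square estimate.

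\begin{proposition}\label{prop:mean_square}
For $\ell\geq0$, put $k\coloneqq\ell+10^4$, $\eta\coloneqq1/\log k$ and
\[r_\ell(m)\coloneqq\sum_{\ba\in\cA_\ell(m)}(m/a_0)^{1/2+\eta}\,\Pi(\ba)^{\eta-1}.\]
Then $\sum_{m\leq x}r_\ell(m)^2\leq x(\log k)^{Ck}$ for all $x\geq1$.
\end{proposition}
\begin{proof}
Note that $\eta<1/9$ and $k^\eta=e$. The function $r_\ell$ is multiplicative, and the computation that proved \eqref{eq:local} gives
\[1\leq r_\ell(q)\leq S_p^\ell(1+b_q),\qquad S_p\coloneqq(1-p^{\eta-1})^{-1},\qquad b_q\coloneqq\alpha q^{1/2+\eta}\min(1,kq^{\eta-1}).\]
Let $\varphi$ be the nonnegative multiplicative function with $\varphi(q)=r_\ell(q)^2-1$. Then $r_\ell(m)^2\leq\sum_{d\mid m}\varphi(d)$, so
\[\sum_{m\leq x}r_\ell(m)^2\leq x\prod_pE_p,\qquad E_p\coloneqq1+\sum_{\alpha\geq1}\frac{\varphi(p^\alpha)}{p^\alpha}.\]
Using $\sum_{q\leq u}\alpha^2\ll u$ and partial summation, we find that
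\[\sum_q\frac{b_q}q\leq k\sum_q\alpha q^{-5/4}\ll k,\qquad\sum_q\frac{b_q^2}q\leq e^2\sum_{q\leq k}\alpha^2+k^2\sum_{q>k}\alpha^2q^{4\eta-2}\ll k.\]
If $p\leq k$, then $E_p\leq3S_p^{2\ell}(1+\sum_\alpha b_q^2/q)$ and $\log S_p\ll1/p$. If $p>k$, then $kp^{\eta-1}\leq e$, so $S_p^{2\ell}=1+O(kp^{\eta-1})$ and
\[E_p\leq1+O\Bigl(kp^{\eta-2}+\sum_{\alpha\geq1}\frac{b_q+b_q^2}q\Bigr).\]
Multiplying these bounds gives $\prod_pE_p\leq\exp(O(k+\ell\sum_{p\leq k}1/p))\leq(\log k)^{Ck}$.
\end{proof}

For $B\in\N$, define the truncation
\[F_{n,B}(m)\coloneqq\sum_{\ell\leq B}\frac1{\ell!}\sum_{\substack{\ba\in\cA_\ell(m)\\ \Pi(\ba)\leq B}}\frac{g(|\ba|)}{\Pi(\ba)}.\]
By Corollary \ref{cor:formula}, removing both restrictions involving $B$ turns this into $np_n(m)$. With $k=k_\ell$ and $\eta=\eta_\ell$ as in Proposition \ref{prop:mean_square}, \eqref{eq:g} implies that
\[g(|\ba|)\leq\min(1,N/m)^{1/2+\eta}(m/a_0)^{1/2+\eta}\qquad(\ba\in\cA_\ell(m)).\]
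Hence the sum of $g(|\ba|)/\Pi(\ba)$ over $\cA_\ell(m)$ is at most $R_\ell(m)\coloneqq\min(1,N/m)^{1/2+\eta}r_\ell(m)$, and the tuples with $\Pi(\ba)>B$ contribute at most $B^{-\eta}R_\ell(m)$. By Proposition \ref{prop:mean_square} and partial summation,
\[\lVert R_\ell\rVert_2^2\leq(\log k)^{Ck}\int_0^\infty\min(1,N/x)^{1+2\eta}\,dx=N\Bigl(1+\frac1{2\eta}\Bigr)(\log k)^{Ck}.\]
The triangle inequality now gives, with a new value of $C$,
\begin{equation}\label{eq:truncation}
\frac{\lVert np_n-F_{n,B}\rVert_2}{\sqrt N}\leq\sum_{\ell\leq B}B^{-\eta_\ell}\frac{(\log k_\ell)^{Ck_\ell}}{\ell!}+\sum_{\ell>B}\frac{(\log k_\ell)^{Ck_\ell}}{\ell!}\eqqcolon\Delta_B.
\end{equation}
The quantity $\Delta_B$ does not depend on $n$. The series $\sum_\ell(\log k_\ell)^{Ck_\ell}/\ell!$ converges, so $\Delta_B\to0$ as $B\to\infty$ by dominated convergence.

Now fix $B$. Only finitely many tuples $(a_1,\ldots,a_\ell)$ occur in $F_{n,B}$. Given one of them, let $A$ be its least common multiple, with $A=1$ if $\ell=0$. The integers $a_0$ with $\lcm(a_0,A)=m$ are exactly the numbers $m/d$ for which
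\begin{equation}\label{eq:periodic}
A\mid m,\qquad d\mid A,\qquad\gcd(d,m/A)=1.
\end{equation}
For given $A$ and $d$, these conditions depend only on $m$ modulo $A^2$. Thus
\[F_{n,B}(m)=\sum_i\chi_i(m)\,g(m/d_i+s_i),\]
where the sum is finite, the $\chi_i$ are nonnegative periodic functions supported on multiples of $d_i$, and none of $\chi_i$, $d_i$, $s_i$ depends on $n$. For each fixed $X$ we have $g(z)=e^{-z^2/(2n)}+o(1)$ uniformly for $z\leq XN$. By \eqref{eq:g}, the integers $m>XN$ contribute $O_B(N/X)$ to $\lVert F_{n,B}\rVert_2^2$. Splitting into residue classes and passing from Riemann sums to integrals, we obtain
\[\lim_{n\to\infty}\frac{\lVert F_{n,B}\rVert_2^2}N=\sum_{i,j}\langle\chi_i\chi_j\rangle\int_0^\infty\exp\Bigl(-\frac{x^2}{2d_i^2}-\frac{x^2}{2d_j^2}\Bigr)dx\eqqcolon K_B,\]
where $\langle\cdot\rangle$ denotes the mean over a period.

By \eqref{eq:truncation}, the upper and lower limits of $\lVert np_n\rVert_2/\sqrt N$ both lie within $\Delta_B$ of $\sqrt{K_B}$. They are therefore finite, and letting $B\to\infty$ shows that they are equal. Hence $\lVert np_n\rVert_2^2/N$ tends to $K\coloneqq\lim_{B\to\infty}K_B<\infty$. The term $\ell=0$ alone gives $K\geq\int_0^\infty e^{-x^2}dx>0$. Finally, $\lVert p_n\rVert_2^2\sim KN/n^2=Kn^{-3/2}$, which proves Theorem \ref{thm:collision}.

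\begin{remark}\label{rem:constant}
The proof identifies the constant. By M\"obius inversion, the total weight $1/(\ell!\,a_1\cdots a_\ell)$ of all tuples $(a_1,\ldots,a_\ell)$ with least common multiple $A$ is $\xi(A)\coloneqq\sum_{d\mid A}\mu(A/d)e^{h(d)}$. Monotone convergence then gives
\[K=\sqrt{\frac\pi2}\sum_{A,A'\in\N}\xi(A)\xi(A')\sum_{d\mid A,\ d'\mid A'}D(A,d;A',d')\frac{dd'}{\sqrt{d^2+d'^2}},\]
where $D(A,d;A',d')$ is the density of the integers $m$ satisfying \eqref{eq:periodic} for both $(A,d)$ and $(A',d')$.
\end{remark}

\end{document}
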